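\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\Jm}{\mathbb{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bX}{\overline{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title[Anisotropic conductivities from $n+1$ solutions]{Anisotropic conductivities from the power densities of $n+1$ solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of a fully anisotropic conductivity from internal power densities in dimension $n\ge2$. For every smooth conductivity, we show that an open and dense set of $n+1$ boundary conditions gives global uniqueness in the nonlinear problem, with conditional H\"older stability of any exponent less than one. No rank condition on the solutions is required.

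Under the two rank conditions of Bal, Guo and Monard, we remove the injectivity assumption from their linearized Lipschitz estimate and extend the estimate to the nonlinear problem. We also show that it fails for every conductivity and every choice of $n$ boundary conditions.
\end{abstract}

\maketitle

\section{Introduction}

Hybrid imaging methods, such as ultrasound modulated electrical impedance tomography \cite{ABCTF}, give access to functionals of the electric potential inside a body. The potential solves
\begin{equation}\label{eq:cond}
\nabla\cdot(\gamma\nabla u)=0\quad (X),\qquad u|_{\partial X}=g,
\end{equation}
and the functionals are the power densities $\nabla u_i\cdot\gamma\nabla u_j$ of finitely many solutions. We ask how many solutions are needed to recover the tensor $\gamma$, and what must be assumed about them.

For scalar $\gamma$, reconstruction formulas were found in \cite{CFGK,BBMT}, and the linearized problem was studied in \cite{KS,KS2,Bal}. For tensors in the plane, Monard and Bal \cite{MB2} gave formulas using two pairs of solutions, which may have a member in common. Their method for $n\ge3$ \cite{MB3}, developed further by Monard and Rim \cite{MR}, uses at least $n+2$ solutions subject to rank conditions. It is not known whether these conditions can always be met globally. For a general conductivity one therefore patches together local reconstructions, with an unspecified number of solutions. Alberti and Capdeboscq \cite{AC} showed that the first of the conditions, that the gradients span $\Rm^n$, holds for $2n$ generic solutions.

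The closest work to ours is that of Bal, Guo and Monard \cite{BGM}, who treated the \emph{linearized} anisotropic problem with $n+1$ solutions. They obtained a Lipschitz estimate with the loss of one derivative under three assumptions: two rank conditions, and the injectivity of an auxiliary elliptic system. They verified the third for backgrounds close to a constant.

We prove that $n+1$ generic solutions suffice for the \emph{nonlinear} problem, for every smooth conductivity and with none of these three assumptions. When the two rank conditions do hold, we prove the Lipschitz estimate without the third, for both the linear and the nonlinear problem. Finally, we show that this estimate never holds with fewer than $n+1$ solutions.

\section{Statement of the main results}

Let $X\subset\Rm^n$, $n\ge2$, be open, bounded and connected, with smooth boundary. A conductivity is a continuous field of positive definite symmetric matrices on $\bX$. We fix a conductivity $\gamma_0\in C^\infty(\bX)$. Given $g=(g_1,\dots,g_m)\in C^\infty(\partial X)^m$, let $U_\gamma$ be the vector of the corresponding solutions of \eqref{eq:cond}, and write $U=U_{\gamma_0}=(u_1,\dots,u_m)$. The rows of a Jacobian matrix such as $DU$ are the gradients of the components. The data are
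\[
H(\gamma)=DU_\gamma\,\gamma\,DU_\gamma^T .
\]
The derivative of $H$ at $\gamma_0$ in the direction of a symmetric tensor $\eta$ is
\[
dH_{ij}(\eta)=\nabla u_i\cdot\eta\nabla u_j+\nabla u_i\cdot\gamma_0\nabla v_j+\nabla v_i\cdot\gamma_0\nabla u_j ,
\]
where $v_i\in H^1_0(X)$ solves $\nabla\cdot(\gamma_0\nabla v_i+\eta\nabla u_i)=0$. The conductivity is never assumed known on $\partial X$.

\subsection{Generic boundary conditions}

Our main result is the following.

\begin{theorem}\label{thm:generic}
For every smooth conductivity $\gamma_0$ there is an open and dense set $\cG\subset C^\infty(\partial X)^{n+1}$ with the following property. For each $g\in\cG$ and $\theta\in(0,1)$ there is an integer $M_0$ such that:
\begin{itemize}
\item[(i)] If a conductivity $\gamma\in C^{M_0}(\bX)$ satisfies $H(\gamma)=H(\gamma_0)$, then $\gamma=\gamma_0$.
\item[(ii)] For each $\Lambda>0$ there is $C$ such that, whenever $\gamma\ge\Lambda^{-1}I$ and $\|\gamma\|_{C^{M_0}(\bX)}\le\Lambda$,
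\[
\|\gamma-\gamma_0\|_{L^\infty(X)}\le C\,\|H(\gamma)-H(\gamma_0)\|_{L^\infty(X)}^{\theta}.
\]
\item[(iii)] $\|\eta\|_{L^\infty(X)}\le C\|dH(\eta)\|_{L^\infty(X)}^\theta\|\eta\|_{C^{M_0}(\bX)}^{1-\theta}$ for all $\eta\in C^{M_0}(\bX)$.
\end{itemize}
Moreover, there is a finite-dimensional space $\cV\subset C^\infty(\partial X)^{n+1}$ such that, for every $g$, one has $g+g'\in\cG$ for almost every $g'\in\cV$.
\end{theorem}

The set $\cG$ depends on $\gamma_0$ but not on $\gamma$. No assumption is made on the solutions associated with $\gamma$.

\subsection{Lipschitz stability}

Write $u=(u_1,\dots,u_n)$ and $J=\det Du$. Where $J\ne0$, we have $\nabla u_{n+1}=\sum_{i\le n}\mu_i\nabla u_i$ for a unique $\mu=(\mu_1,\dots,\mu_n)$. We call $(u_1,\dots,u_{n+1})$ \emph{nondegenerate} at $x\in\bX$ if $J(x)\ne0$ and $\det D\mu(x)\neq0$. The matrix $D\mu^T$ is the matrix $Z$ of \cite{BGM}.

\begin{hypothesis}\label{hyp}
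For each $x\in\bX$, some $n+1$ linear combinations of $u_1,\dots,u_m$ with constant coefficients are nondegenerate at $x$.
\end{hypothesis}

For $m=n+1$, this follows from Hypotheses 2.1 and 2.2 of \cite{BGM}, taken up to the boundary.

\begin{theorem}\label{thm:lip}
Assume Hypothesis \ref{hyp}, and let $0<\alpha<1$.
\begin{itemize}
\item[(i)] For all $\eta\in L^2(X)$ with $dH(\eta)\in H^1(X)$,
\begin{equation}\label{eq:BGM}
\|\tr(\gamma_0^{-1}\eta)\|_{H^1(X)}+\|\eta\|_{L^2(X)}\le C\|dH(\eta)\|_{H^1(X)}.
\end{equation}
\item[(ii)] If a conductivity $\gamma\in C^{0,\alpha}(\bX)$ satisfies $H(\gamma)=H(\gamma_0)$, then $\gamma=\gamma_0$.
\item[(iii)] For each $\Lambda>0$ there is $C$ such that, whenever $\gamma\ge\Lambda^{-1}I$ and $\|\gamma\|_{C^{1,\alpha}(\bX)}\le\Lambda$,
\[
\|\log\det\gamma-\log\det\gamma_0\|_{H^1(X)}+\|\gamma-\gamma_0\|_{L^2(X)}\le C\|H(\gamma)-H(\gamma_0)\|_{H^1(X)}.
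\]
\end{itemize}
\end{theorem}

Part (i) is the conclusion of \cite[Theorem 2.4]{BGM}, without its injectivity assumption. The hypothesis can always be met with more solutions.

\begin{corollary}\label{cor:2n}
For every smooth $\gamma_0$, Hypothesis \ref{hyp}, and hence Theorem \ref{thm:lip}, holds for an open and dense set of $g\in C^\infty(\partial X)^{2n}$.
\end{corollary}

\subsection{Fewer solutions}

\begin{theorem}\label{thm:sharp}
Let $\gamma_0$ be any smooth conductivity and let $g\in C^\infty(\partial X)^m$ be arbitrary.
\begin{itemize}
\item[(i)] If $m<n$, there are smooth conductivities $\gamma\ne\gamma_0$, arbitrarily close to $\gamma_0$, with $H(\gamma)=H(\gamma_0)$.
\item[(ii)] If $m\le n$, there is no integer $s\ge0$ and constant $C$ such that
\begin{equation}\label{eq:false}
\|\eta\|_{H^s(X)}\le C\big(\|dH(\eta)\|_{H^{s+1}(X)}+\|\eta\|_{H^{s-1}(X)}\big)\quad\text{for all }\eta\in C_c^\infty(X).
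\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Thus $n+1$ is exactly the least number of solutions for which \eqref{eq:BGM} can hold. For uniqueness alone, the least number is $n$ or $n+1$, and we do not decide which. Nor do we decide whether Hypothesis \ref{hyp} can always be met with $m=n+1$ when $n\ge3$.
\end{remark}

\subsection{Past work and ideas of the proofs}

As in \cite{Bal}, we regard the problem as a redundant system of partial differential equations. Two equations of our system appear in \cite{BGM}, and a third is the linearization of the gradient equation for $\log\det\gamma$ in \cite{MB3}.

The data determine $\mu$, that is, the Gauss map of the hypersurface $U(X)\subset\Rm^{n+1}$. At nondegenerate points, the classical Legendre transform then reduces the problem to one scalar elliptic equation. The Dirichlet data of $U$ become Cauchy data for this equation, so unique continuation applies.

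Degenerate points require another argument. We show that for $n\geq 3$ and generic jets of $U$, a finite jet of $dH(\eta)$ at a point determines $\eta$ at that point, up to a multiple of $\gamma_0$. This step uses prolongation of systems of finite type \cite{Spencer}. It is motivated by Gromov's principle that generic overdetermined operators have differential left inverses \cite[\S2.3.8]{Gromov}. The resulting estimate involves division by a function which, for generic $g$, vanishes only to finite order.

To arrange this we combine Runge approximation \cite{Lax} with a measure-zero argument, a strategy used in \cite{AC}. H\"older stability in the presence of zeros was obtained for other, scalar, hybrid problems in \cite{Al,HMN}. The passage from linear to nonlinear estimates by interpolation follows the idea of \cite{SU}.

\subsection{Outline}

Section \ref{sec:nondeg} derives the reduced system and proves Theorem \ref{thm:lip}. Section \ref{sec:generic} proves Theorem \ref{thm:generic} and Corollary \ref{cor:2n}. Section \ref{sec:sharp} proves Theorem \ref{thm:sharp}.

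\section{Inversion at nondegenerate points}\label{sec:nondeg}

\subsection{Preliminaries}

Besides Schauder and Sobolev estimates for the Dirichlet problem \cite{GT}, we use two classical facts.
\begin{itemize}
\item[(UC)] If an $H^2_{\rm loc}$ solution of a homogeneous second-order elliptic equation with smooth real coefficients on a connected open set vanishes on a nonempty open subset, it vanishes identically \cite[\S17.2]{Hormander}.
\item[(R)] A $C^2$ solution of $G(z,D^2\varphi)=0$ is smooth if $G$ is smooth and the equation is elliptic at that solution \cite[Lemma 17.16]{GT}.
\end{itemize}

For an arbitrary symmetric tensor $\eta$ and arbitrary $V=(v_1,\dots,v_m)$, set $W=(\eta,DV)$ and define the \emph{residuals}
\begin{align*}
r_i&=\nabla\cdot(\gamma_0\nabla v_i+\eta\nabla u_i),\\
h_{ij}&=\nabla u_i\cdot\eta\nabla u_j+\nabla u_i\cdot\gamma_0\nabla v_j+\nabla v_i\cdot\gamma_0\nabla u_j .
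\end{align*}
In the linearized problem, $r=0$ and $h=dH(\eta)$. In the nonlinear problem we take $\eta=\gamma-\gamma_0$ and $V=U_\gamma-U$, and then
\begin{equation}\label{eq:nonlin}
\begin{gathered}
r_i=-\nabla\cdot(\eta\nabla v_i),\qquad h=H(\gamma)-H(\gamma_0)-Q,\\
Q_{ij}=\nabla v_i\cdot\gamma\nabla v_j+\nabla u_i\cdot\eta\nabla v_j+\nabla v_i\cdot\eta\nabla u_j .
\end{gathered}
\end{equation}
In both cases $V=0$ on $\partial X$.

\subsection{The reduced system}

Near a point where $J\neq0$ we use the coordinates $y=u(x)$. In this subsection all derivatives are with respect to $y$, except in $Du$. Set
\[
\sigma=|J|^{-1}Du\,\gamma_0\,Du^T,\quad \beta=|J|^{-1}Du\,\eta\,Du^T,\quad u_{n+1}=F(y),\quad A=D^2F .
\]
The conductivity equations become $\nabla\cdot\sigma=0$ and $\tr(A\sigma)=0$. Since $\mu=\nabla F$, nondegeneracy means that $\det A\neq0$.

For a vector $v=(v_1,\dots,v_n)$ and a scalar $p$, put $B=Dv$ and define $L=(L_0,L_1,L_2,L_3)$ by
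\begin{equation}\label{eq:L}
\begin{aligned}
L_0&=\nabla\cdot v-p, & L_1&=\sigma\nabla p+\textstyle\sum_j(\partial_j\sigma)\nabla v_j,\\
L_2&=AB-B^TA, & L_3&=\tr(AB\sigma).
\end{aligned}
\end{equation}
The pair $(v,p)=(y,n)$ solves $L(v,p)=0$. It corresponds to multiplying $\gamma_0$ by a constant.

Divide the residuals by $|J|$. Denote by $h'$ the resulting block $(i,j\le n)$ of $h$, by $h''$ the column $(i\le n,\ j=n+1)$, by $r'$ the first $n$ entries of $r$, and by $r''$ the entry $n+1$.

\begin{lemma}\label{lem:red}
Let $p=\nabla\cdot v$ and $e=\sigma^{-1}(h''-h'\nabla F)$. Then
\begin{gather}
\beta=h'-B\sigma-\sigma B^T,\qquad \nabla v_{n+1}=B^T\nabla F+e,\label{eq:alg}\\
L_1=\nabla\cdot h'-r',\quad (L_2)_{lk}=\partial_ke_l-\partial_le_k,\quad L_3=\nabla\cdot h''-r''-\nabla F\cdot L_1.\label{eq:Lres}
\end{gather}
These identities hold in the sense of distributions when $\eta\in L^2$ and $V\in H^1$.
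\end{lemma}

\begin{proof}
In the coordinates $y$ we have $u_i=y_i$, so
\[
h'=\beta+B\sigma+\sigma B^T,\qquad h''=\beta\nabla F+\sigma\nabla v_{n+1}+B\sigma\nabla F .
\]
This gives \eqref{eq:alg}. The curl of the second identity in \eqref{eq:alg} is the formula for $L_2$. With summation over repeated indices, $(L_1)_i=\partial_j(B\sigma)_{ji}$. Therefore
\begin{align*}
r'_i&=\partial_j(B\sigma+\beta)_{ij}=\partial_jh'_{ij}-(L_1)_i,\\
r''&=\nabla\cdot(h''-B\sigma\nabla F)=\nabla\cdot h''-\nabla F\cdot L_1-L_3 .\qedhere
\end{align*}
\end{proof}

\subsection{The linear estimate}

\begin{proposition}\label{prop:lin}
Assume Hypothesis \ref{hyp}. If $\eta\in L^2$, $V\in H^1_0$, $r\in L^2$ and $h\in H^1$ on $X$, then
\[
\|\tr(\gamma_0^{-1}\eta)\|_{H^1}+\|W\|_{L^2}\le C(\|h\|_{H^1}+\|r\|_{L^2}).
\]
\end{proposition}

\begin{proof}
Near a given point of $\bX$, a constant linear change of the solutions makes the first $n+1$ nondegenerate. The symbol of $v\mapsto(L_2,L_3)$ is
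\[
a\mapsto(Aa\wedge\xi,\ \xi\cdot\sigma Aa),\qquad\text{where } a\wedge\xi:=a\xi^T-\xi a^T .
\]
It is injective for real $\xi\ne0$. Multiply $v$ by a cutoff with small support, extend it by zero, and freeze the coefficients. Plancherel's theorem then bounds $B$ locally in $L^2$ by $L_2$, $L_3$ and $v$. The rest of $W$ is given by \eqref{eq:alg}, applied with each of $u_{n+1},\dots,u_m$. By \eqref{eq:Lres} and a finite covering,
\begin{equation}\label{eq:garding}
\|W\|_{L^2}\le C(\|h\|_{H^1}+\|r\|_{L^2}+\|V\|_{L^2}).
\end{equation}

We claim that $r=0$ and $h=0$ imply $W=0$. Locally, put $\psi=\mu\cdot v-v_{n+1}$. By \eqref{eq:alg}, $d\psi=\sum_i v_i\,d\mu_i$. Since $\mu$ is a system of coordinates, this reads $\nabla_\mu\psi=v$. Hence $\psi\in H^2$ and $B=(D_\mu^2\psi)A$. The equation $L_3=0$ becomes
\[
\tr(A\sigma A\,D^2_\mu\psi)=0,
\]
which is elliptic. Near a boundary point, extend the coefficients smoothly and extend $V$ by zero. The identity $\nabla_\mu\psi=v$ persists, so the extended $\psi$ is an $H^2$ solution. By (UC) it vanishes near that point, and so does $W$ by \eqref{eq:alg}. In the same way, (UC) shows that the set of points of $X$ near which $V=0$ and $\eta=0$ is closed in $X$. It is open and nonempty, which proves the claim.

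The last term in \eqref{eq:garding} can now be removed. Otherwise there is a sequence with $\|W\|_{L^2}=1$ whose residuals tend to zero. By Rellich's theorem and \eqref{eq:garding}, a subsequence converges, and its limit contradicts the claim.

Finally, $\tr(\gamma_0^{-1}\eta)=\tr(\sigma^{-1}h')-2p$ by \eqref{eq:alg}. The equation for $L_1$ bounds $\nabla p$ in $L^2$ by $\|h\|_{H^1}$, $\|r\|_{L^2}$ and $\|W\|_{L^2}$.
\end{proof}

\subsection{The nonlinear problem and proof of Theorem \ref{thm:lip}}

\begin{lemma}\label{lem:leg}
Let $\gamma\in C^{0,\alpha}(\bX)$ satisfy $H(\gamma)=H(\gamma_0)$, and let $O$ be the set of points of $X$ near which $U_\gamma=U$ and $\gamma=\gamma_0$. Suppose that $(u_1,\dots,u_{n+1})$ is nondegenerate at a point $x_0\in\partial X\cup\overline O$. Then $U_\gamma=U$ and $\gamma=\gamma_0$ near $x_0$ in $\bX$.
\end{lemma}

\begin{proof}
Denote by a tilde the objects associated with $\gamma$. The solutions $\tilde u_i$ belong to $C^{1,\alpha}(\bX)$. Let $\hat H=Du\,\gamma_0Du^T=D\tilde u\,\gamma D\tilde u^T$. This matrix is positive definite near $x_0$, so $D\tilde u$ is invertible there. Since $\mu=\hat H^{-1}(H_{i,n+1})_{i\le n}$, we have $\tilde\mu=\mu$. Taking the divergence of $\gamma\nabla\tilde u_{n+1}=\sum_i\mu_i\gamma\nabla\tilde u_i$ gives
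\[
0=\textstyle\sum_i\nabla\mu_i\cdot\gamma\nabla\tilde u_i=\tr(D\mu\,D\tilde u^{-1}\hat H).
\]

Use $\mu$ as coordinates, and set $\varphi=\mu\cdot u-u_{n+1}$ and $\tilde\varphi=\mu\cdot\tilde u-\tilde u_{n+1}$. Then $\nabla_\mu\varphi=u$ and $\nabla_\mu\tilde\varphi=\tilde u$. The Hessians $S=Du\,D\mu^{-1}$ and $\tilde S=D\tilde u\,D\mu^{-1}$ are therefore symmetric, invertible and H\"older continuous. They satisfy
\begin{equation}\label{eq:leg}
\tr(\hat H\tilde S^{-1})=\tr(\hat HS^{-1}).
\end{equation}
Equivalently, $\psi=\tilde\varphi-\varphi$ satisfies
\begin{equation}\label{eq:leg2}
\tr(\tilde S^{-1}\hat HS^{-1}D_\mu^2\psi)=0 .
\end{equation}

Suppose first that $x_0\in X\cap\overline O$. Then $\tilde S=S$ at $x_0$ by continuity. The linearization of \eqref{eq:leg} has coefficient matrix $-\tilde S^{-1}\hat H\tilde S^{-1}$, which is definite, so $\tilde\varphi$ is smooth by (R). Equation \eqref{eq:leg2} is elliptic near $x_0$, and $\psi=0$ on $O$. By (UC), $\psi=0$ near $x_0$.

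Suppose next that $x_0\in\partial X$. On the boundary, $\psi$ and $\nabla_\mu\psi$ vanish. Hence $\tilde S-S=t\,\nu\nu^T$ there, where $t$ is a scalar and $\nu$ is the normal in the coordinates $\mu$. Then $\tilde SS^{-1}\nu$ is a multiple of $\nu$, so $\tilde S^{-1}\nu=cS^{-1}\nu$ with $c\ne0$. Now \eqref{eq:leg2} reads
\[
t\,c\,(S^{-1}\nu)\cdot\hat H(S^{-1}\nu)=0,
\]
so $t=0$. The extension of $\psi$ by zero is thus of class $C^2$. Extend $\varphi$ and $\hat H$ smoothly, and put $\tilde\varphi=\varphi+\psi$. Equation \eqref{eq:leg} holds on a full neighborhood of $x_0$, and the previous argument again gives $\psi=0$.

In both cases $\tilde u=u$ near $x_0$, and so $\gamma=Du^{-1}\hat HDu^{-T}=\gamma_0$. The remaining gradients are combinations of $\nabla u_1,\dots,\nabla u_n$ with coefficients determined by $H$. Hence $DU_\gamma=DU$ near $x_0$. Since $U_\gamma(x_0)=U(x_0)$, the lemma follows.
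\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Part (i) is Proposition \ref{prop:lin} with $r=0$. For (ii), Lemma \ref{lem:leg} shows that the open set $O$ is nonempty and closed in $X$.

For (iii), the admissible $\gamma$ form a compact subset of $C^{1,\alpha/2}(\bX)$. On this set, $W$ and $H(\gamma)$ depend continuously on $\gamma$ in the $C^1$ norm. By (ii), $\|W\|_{C^1}$ is as small as we wish once $\|H(\gamma)-H(\gamma_0)\|_{H^1}$ is small enough. When the latter is bounded below, the estimate is trivial. By \eqref{eq:nonlin},
\[
\|r\|_{L^2}+\|Q\|_{H^1}\le C\|W\|_{C^1}\|W\|_{L^2}.
\]
The $H^1$ norm of $\log\det\gamma-\log\det\gamma_0-\tr(\gamma_0^{-1}\eta)$ obeys the same bound. These terms can be absorbed in the left side of Proposition \ref{prop:lin}.
\end{proof}

\section{Inversion for generic boundary conditions}\label{sec:generic}

\subsection{Preliminaries}

Fix $k\ge1$. A \emph{solution jet} at $x\in\bX$ is a polynomial $f$ of degree at most $k+1$ such that the Taylor coefficients of $\nabla\cdot(\gamma_0\nabla f)$ at $x$ of degree less than $k$ vanish. The linear map sending $f$ to these coefficients is onto, because $\gamma_0(x):D^2$ maps homogeneous polynomials of degree $j+2$ onto those of degree $j$. Solution jets therefore form a vector bundle over $\bX$. The following lemma is a standard form of Runge approximation.

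\begin{lemma}\label{lem:runge}
There are finitely many solutions in $C^\infty(\bX)$ whose $(k+1)$-jets span the solution jets at every point of $\bX$.
\end{lemma}

\begin{proof}
By compactness, it suffices to treat one point $x$. Extend $\gamma_0$ to a closed ball containing $\bX$ in its interior. Let $T$ be a distribution of order at most $k+1$, supported at $x$, which annihilates all smooth solutions on the ball. Solve $\nabla\cdot(\gamma_0\nabla w)=T$ with $w=0$ on the boundary sphere. By Green's formula, the conormal derivative of $w$ vanishes on the sphere. By (UC), $w$ is supported at $x$, and by ellipticity it has order at most $k-1$. Hence $T(f)=w(\nabla\cdot(\gamma_0\nabla f))=0$ for every solution jet $f$.
\end{proof}

A smooth function is \emph{flat} at a point if its Taylor series there is zero.

\begin{lemma}\label{lem:sard}
Let $\Phi(x,t)$ be a polynomial in $t\in\Rm^d$ with coefficients in $C^\infty(\bX)$. Suppose that $\Phi(x,\cdot)\not\equiv0$ for each $x\in\bX$. Then for almost every $t$, the function $\Phi(\cdot,t)$ is flat at no point of $\bX$.
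\end{lemma}

\begin{proof}
Extend the coefficients smoothly to $\Rm^n$. Suppose that $\Phi(\cdot,t)$ is flat at $x\in\bX$. Let $j$ be the least order of a $t$-derivative of any of the functions $\partial_x^\alpha\Phi$ that is nonzero at $(x,t)$. Then $1\le j<\infty$. Thus some $G=\partial_t^{\alpha'}\partial_x^\alpha\Phi$ with $|\alpha'|=j-1$ satisfies
\[
G=0,\qquad\nabla_xG=0,\qquad\nabla_tG\ne0\qquad\text{at }(x,t).
\]
So $t$ is a critical value of the projection $(x,t)\mapsto t$ restricted to the smooth hypersurface $\{G=0,\ \nabla_tG\ne0\}$. There are countably many $G$, and Sard's theorem applies to each.
\end{proof}

In the rest of this section, $\Omega$ is either $X$, in which case we put $\rho=1$, or a ball of radius $\rho\le1$ contained in $X$. We write $\|\cdot\|_j$ for the norm of $C^j(\overline\Omega)$. Constants do not depend on the ball.

\begin{lemma}\label{lem:div}
Let $\Phi\in C^\infty(\bX)$ satisfy $\sum_{|\alpha|\le N}|\partial^\alpha\Phi|>0$ on $\bX$. For each $M\geq1$ there are $c,C>0$ such that, for $0<t\le c\rho$, $0\le j\le M$ and $f\in C^M(\overline\Omega)$,
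\[
\|f\|_j\le C\big(t^{-j}\|f\|_0+t^{M-j}\|f\|_M\big),\qquad
\|f\|_0\le C\big(t^{-N}\|\Phi f\|_0+t^M\|f\|_M\big).
\]
\end{lemma}

\begin{proof}
Each $x\in\overline\Omega$ is the vertex of a cone $x+t\Gamma\subset\overline\Omega$, where $\Gamma$ is a rotation of a fixed cone of unit height. On $\Gamma$ we have
\[
f(x+t\,\cdot)=f_0+O(t^M\|f\|_M),
\]
where $f_0$ is the Taylor polynomial of degree $M-1$. The first inequality follows from the equivalence of norms on polynomials.

Similarly, $\Phi(x+t\,\cdot)=\lambda(\Phi_0+O(t))$ on $\Gamma$. Here $\lambda\ge c_1t^N$, and $\Phi_0$ is a polynomial of degree at most $N$ with $\sup_\Gamma|\Phi_0|=1$. A product of nonzero polynomials is nonzero, so compactness gives $\sup_\Gamma|\Phi_0f_0|\ge c_2\sup_\Gamma|f_0|$. For small $t$ we obtain
\[
\sup_\Gamma|f_0|\le C\big(\lambda^{-1}\|\Phi f\|_0+t^M\|f\|_M\big).
\]
Since $f(x)=f_0(0)$, this proves the second inequality.
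\end{proof}

\subsection{Rigid jets in dimension $n\ge3$}

From here until the end of the proof of Theorem \ref{thm:generic}, $m=n+1$. Let $J(x)\ne0$ and $y_0=u(x)$. Let $\cS_k$ be the space of pairs $(v,p)$ of polynomials of degree at most $k$, with $v(y_0)=0$, for which the Taylor coefficients of $L(v,p)$ at $y_0$ of degree less than $k$ vanish. Let $\cS_\infty$ be the corresponding space of formal power series solutions. Both contain $(y-y_0,n)$.

We say that $U$ is \emph{$k$-rigid} at $x$ if $\dim\cS_k=1$. This is an open condition on the $k$-jet of $\gamma_0$ and the $(k+1)$-jet of $U$ at $x$.

\begin{lemma}\label{lem:rigid}
Let $n\ge3$ and $\gamma_0=I$. For some $k\geq1$, there are harmonic polynomials $u_1,\dots,u_{n+1}$ which are nondegenerate and $k$-rigid at some point.
\end{lemma}

\begin{proof}
Let $L^0$ be the principal part of $L$, with coefficients frozen at $y_0$. Its symbol is
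\[
L^0(\xi)(a,b)=\big(\xi\cdot a,\ \ b\,\sigma\xi+(\partial_a\sigma)\xi,\ \ Aa\wedge\xi,\ \ \xi\cdot\sigma Aa\big),
\]
where $\partial_a=a\cdot\nabla_y$ and all products are complex bilinear. Call a pair $(U,x)$ \emph{admissible} if $U$ consists of harmonic polynomials, $J(x)\ne0$, and the following hold at $y_0$:
\begin{itemize}
\item[(A1)] no two eigenvalues of $\sigma A$, equal or not, have sum zero;
\item[(A2)] $L^0(\xi)$ is injective on $\Cm^{n+1}$ for every $\xi\in\Cm^n\setminus\{0\}$.
\end{itemize}
These are open conditions on the $2$-jet of $U$, and (A1) implies nondegeneracy.

\smallskip
\emph{Step 1: admissible pairs exist.}
Take $u=x+q(x)$, where the components of $q$ are harmonic quadratic forms. Take $u_{n+1}=\frac12x\cdot A_0x$ with $A_0=\operatorname{diag}(1,\dots,1,1-n)$. At the origin,
\[
\sigma=I,\qquad A=A_0,\qquad\partial_a\sigma=\partial_a\big(Dq+Dq^T-(\nabla\cdot q)I\big).
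\]
Condition (A1) holds because $n\ge3$. A nonzero element $(a,b)$ of the kernel of $L^0(\xi)$ has $a\ne0$ and $A_0a\in\Cm\xi$. So (A2) can fail only if, for some $\xi\ne0$,
\begin{equation}\label{eq:bad}
\xi\cdot\xi=0\quad\text{and}\quad(\partial_a\sigma)\xi\in\Cm\xi\quad\text{for }a=A_0^{-1}\xi .
\end{equation}
Fix such a null vector $\xi$ and allow complex $q$. The null cone is irreducible and spans $\Cm^n$, so it contains $\zeta$ with $\zeta\cdot a\neq0$ and $\zeta\cdot\xi\ne0$. For $q=\frac12(\zeta\cdot x)^2c$ with $c\in\Cm^n$,
\[
(\partial_a\sigma)\xi=(\zeta\cdot a)\big((\zeta\cdot\xi)I+\zeta\xi^T\big)c\pmod{\Cm\xi}.
\]
The matrix on the right is invertible. Thus, for fixed $\xi$, the second condition in \eqref{eq:bad} imposes $n-1$ independent linear conditions on $q$. The null directions form a projective variety of dimension $n-2$. Hence the $q$ for which \eqref{eq:bad} has a solution lie in a proper algebraic subset, and some real $q$ lies outside it.

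\smallskip
\emph{Step 2: the spaces $\cS_k$ stabilize.}
Consider an admissible pair. By (A2), the maximal minors of $L^0(\xi)$ have no common nonzero complex root. By the Nullstellensatz, the ideal they generate contains all monomials of some degree $d_0\geq1$. By Cramer's rule, $\xi^\alpha I$ is then a left polynomial multiple of $L^0(\xi)$ whenever $|\alpha|=d_0$. It follows that
\begin{equation}\label{eq:ft}
L^0\text{ is injective on homogeneous polynomials of each degree }j\ge d_0 .
\end{equation}
Injectivity in degree $d_0$ is an open condition, and it implies \eqref{eq:ft} by differentiation. So the same $d_0$ works at nearby points.

If a series $z=(v,p)$ begins with the homogeneous term $z_j$, then the part of degree $j-1$ of $Lz$ is $L^0z_j$. The truncations $\cS_{k+1}\to\cS_k$ and $\cS_\infty\to\cS_k$ are therefore injective for $k\ge d_0$. The dimensions stabilize, so these maps are bijective for large $k$.

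Choose an admissible pair for which $d_*=\dim\cS_\infty$ is as small as possible, and choose $k\ge d_0$ with $\dim\cS_k=d_*$. Keep this $U$. At all points of some neighborhood $\mathcal U$ of the chosen point, minimality and upper semicontinuity give
\[
d_*\le\dim\cS_\infty\le\dim\cS_k\le d_* .
\]

\smallskip
\emph{Step 3: at each $\bar x\in\mathcal U$, every $(v,p)\in\cS_k$ has $Dv(y_0)\in\Rm I$.}
Translate so that $y_0=0$, extend $(v,p)$ to an element of $\cS_\infty$, and put $B_0=Dv(0)$. Let $\zeta\in\Cm^n\setminus\{0\}$ satisfy $\zeta\cdot\sigma(0)\zeta=0$, and let $\ell=k+2$. The function
\[
f=\big(\zeta\cdot Du(\bar x)(x-\bar x)\big)^\ell
\]
is a complex harmonic polynomial of $x$. As a function of $y$, it equals $(\zeta\cdot y)^\ell+O(|y|^{\ell+1})$.

Replace $u_{n+1}$ by $u_{n+1}+\operatorname{Re}f$, and mark the new objects with a tilde. This does not change $\sigma$, and it changes $A$ only in degrees at least $\ell-2=k$. So the new pair is admissible, $\tilde L^0=L^0$ and $\tilde\cS_k=\cS_k$. By minimality of $d_*$, the injection $\tilde\cS_\infty\to\cS_k$ is onto. There is thus $(\tilde v,\tilde p)\in\tilde\cS_\infty$ with the same $k$-jet as $(v,p)$.

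The difference $z=(\tilde v-v,\tilde p-p)$ satisfies $\tilde Lz=-(\tilde L-L)(v,p)$. The right side has no terms of degree below $\ell-2$, and $z$ has none below $\ell-1$. Take the part of degree $\ell-2$ of this equation. Do the same with $\operatorname{Im}f$, and combine the two results. We obtain a complex homogeneous polynomial $\hat z$ of degree $\ell-1$ with
\[
L^0\hat z=\ell(\ell-1)(\zeta\cdot y)^{\ell-2}\big(0,\ 0,\ B_0^T\zeta\wedge\zeta,\ -\zeta\cdot B_0\sigma\zeta\big).
\]
Here and for the rest of this step, $\sigma$ and $A$ are evaluated at $0$.

If $c\cdot\zeta=0$, then $L^0\partial_c\hat z=0$, so $\partial_c\hat z=0$ by \eqref{eq:ft}. Hence $\hat z=\ell(\zeta\cdot y)^{\ell-1}(a,b)$ for a constant $(a,b)$. The last two equations become
\[
Aa-B_0^T\zeta\in\Cm\zeta,\qquad\zeta\cdot\sigma Aa=-\zeta\cdot B_0\sigma\zeta .
\]
Since $\zeta\cdot\sigma\zeta=0$, the first gives $\zeta\cdot\sigma Aa=\zeta\cdot B_0\sigma\zeta$. Therefore $\zeta\cdot B_0\sigma\zeta=0$.

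This holds on the whole null cone of $\sigma$. So $B_0=sI+B_1$, where $s\in\Rm$ and $B_1\sigma$ is antisymmetric. The equation $L_2=0$ at the origin gives $AB_1=B_1^TA$, that is,
\[
(\sigma A)B_1+B_1(\sigma A)=0 .
\]
The matrix $\sigma A$ is diagonalizable, so (A1) forces $B_1=0$.

\smallskip
\emph{Step 4: $d_*=1$.}
The linear map defining $\cS_k$ has constant rank on $\mathcal U$. By Step 3, the trace-free part of $Dv$ vanishes on its kernel. That trace-free part is therefore a linear combination, with smooth coefficients, of the derivatives of $L(v,p)$ of order less than $k$. This is an identity between differential operators on an open set, so it may be applied to formal series. Every element of $\cS_\infty$ thus satisfies $Dv=sI$ for a formal series $s$. For $j\neq l$ we get $\partial_ls=\partial_j\partial_lv_j=0$, so $s$ is constant. Hence $(v,p)=s(y-y_0,n)$.
\end{proof}

\subsection{A pointwise estimate}

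Put $\tau=\frac1n\tr(\gamma_0^{-1}\eta)$. In the plane we also need an infinitesimal rotation angle, analogous to the angle used in \cite{CFGK,MB2}. For $n=2$, let $\Jm$ be the rotation by $\pi/2$, assume that $DU\ne0$ on $\bX$, and set
\[
\kappa=\sqrt{\det\gamma_0},\quad R=\kappa^{-1}\Jm\gamma_0,\quad\Theta=2\gamma_0^{-1}\Jm\nabla\kappa,\quad
\omega=\frac{\sum_i\nabla v_i\cdot\gamma_0R\nabla u_i}{\sum_i\nabla u_i\cdot\gamma_0\nabla u_i}.
\]
Then $R^2=-I$, $\gamma_0R=\kappa\Jm$ and $R^T\gamma_0R=\gamma_0$. For $n\ge3$, set $R$, $\Theta$ and $\omega$ equal to zero. In all dimensions define
\begin{gather*}
\eta^\circ=\eta-\tau\gamma_0,\qquad w_i=\nabla v_i+\tfrac\tau2\nabla u_i-\omega R\nabla u_i,\\
E=\big(\eta^\circ,\ w_1,\dots,w_{n+1},\ \nabla\omega,\ \nabla\tau-\omega\Theta\big).
\end{gather*}
Thus $E$ is a linear expression in $W$ and its first derivatives, with coefficients in $C^\infty(\bX)$.

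\begin{proposition}\label{prop:point}
There are an integer $k\geq1$ and a polynomial $P$ in the $k$-jet of $\gamma_0$ and the $(k+1)$-jet of $U$ with the following properties. Let $\Phi(x)$ be the value of $P$ on the jets at $x$.
\begin{itemize}
\item[(a)] At each $x\in\bX$, $P$ is nonzero on some $(n+1)$-tuple of solution jets.
\item[(b)] If $\Phi(x)\ne0$, then $U$ is nondegenerate at $x$.
\item[(c)] If $DU\ne0$ on $\bX$, there is $C$ such that, for all $W\in C^{k+1}$,
\[
|\Phi E|\le C\sum_{|\alpha|\le k}\big(|\partial^\alpha r|+|\partial^\alpha h|\big)\quad\text{pointwise on }\bX .
\]
\end{itemize}
\end{proposition}

\begin{proof}
\emph{The case $n\ge3$.} Take $k$ from Lemma \ref{lem:rigid}. Let $\cM$ be the matrix of the linear map defining $\cS_k$, restricted to pairs with $p(y_0)=0$. Rigidity means that $\cM$ is injective. Up to the sign of each row, the entries of $\cM$ are polynomials in the jets and in $J^{-1}$. Define
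\[
P=J^{K_0}\det A\,\det(\cM^T\cM)
\]
with $K_0$ large. This is a polynomial divisible by $J$, and (b) holds.

For (c), let $\Phi(x)\neq0$ and $p=\nabla_y\cdot v$. Let $z$ be the $k$-jet at $y_0$ of
\[
(v-v(y_0),\,p)-\tfrac1np(y_0)\,(y-y_0,\,n).
\]
By \eqref{eq:Lres}, $|\cM z|$ is bounded by a power of $|J|^{-1}$ times the right side of (c). By Cramer's rule, so is $\det(\cM^T\cM)|z|$. The entries of $z$ include $B-\frac pnI$ and $\nabla_yp$. From \eqref{eq:alg} and $n\tau=\tr(\sigma^{-1}h')-2p$, we see that $|E|$ is bounded by a power of $|J|^{-1}$ times $|z|+|h|+|\nabla h|$. This proves (c) for large $K_0$.

For (a), observe that rigidity and nondegeneracy are preserved by affine changes of $x$, and by multiplying $\gamma_0$ or $U$ by a positive constant. We may thus assume that $x=0$ and $\gamma_0(0)=I$, and replace $\gamma_0$ by $\gamma_0(\eps\,\cdot)$. As $\eps\to0$, the jets of this conductivity at $0$ tend to those of $I$. Its solution jets form the kernel of a surjective map depending continuously on $\eps$. The harmonic jet from Lemma \ref{lem:rigid} is therefore a limit of solution jets, and $P\ne0$ on these for small $\eps$.

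\smallskip
\emph{The case $n=2$.} Take $k=2$. Choose $K_0$ so that $\Phi_1=J^{K_0}\det A$ is a polynomial in the jets divisible by $J$, and let $P$ be a high power of $\Phi_1$. Then (b) is clear. So is (a), since the $2$-jet of $U$ can be chosen freely subject to the equation.

On $\{\Phi_1\neq0\}$, call \emph{error term} a linear differential expression in $(r,h)$ whose coefficients are functions bounded with all their derivatives, divided by powers of $\Phi_1$. By \eqref{eq:Lres}, $L_2$ and $L_3$ are error terms of order one.

The kernel of $B\mapsto(L_2,L_3)$ has dimension two. It is spanned by $I$ and $\sigma\Jm$, because $\tr(A\sigma)=0$ and $\sigma\Jm\sigma=(\det\sigma)\Jm$. The matrix $B-\frac12A^{-1}(L_2+L_3\sigma^{-1})$ lies in this kernel. Also, in the coordinates $y$ the matrix $R$ becomes $\pm\kappa^{-1}\Jm\sigma$. Hence \eqref{eq:alg} shows that, for some functions $s$ and $s'$ and up to error terms of order one,
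\[
\eta=-2s\gamma_0,\qquad\nabla v_i=s\nabla u_i+s'R\nabla u_i\quad(i=1,2,3).
\]
To the same accuracy, $\tau=-2s$ and $\omega=s'$. Thus $\eta^\circ$ and the $w_i$ are error terms of order one.

Now put
\[
Y_1=\tfrac12\Jm\nabla\tau-\gamma_0\nabla(\omega/\kappa),\qquad Y_2=\tfrac12\gamma_0\nabla\tau-\Jm\nabla(\kappa\omega).
\]
The identity $\nabla\cdot(\Jm\nabla v_i)=0$ and the definition of $r_i$ give
\[
Y_1\cdot\nabla u_i=-\nabla\cdot(\Jm w_i),\qquad Y_2\cdot\nabla u_i=r_i-\nabla\cdot(\gamma_0w_i+\eta^\circ\nabla u_i).
\]
So $Y_1$ and $Y_2$ are error terms of order two. Using $\Jm\gamma_0^{-1}\Jm=-\kappa^{-2}\gamma_0$, we find
\[
2\kappa^{-1}\gamma_0\nabla\omega=\Jm\gamma_0^{-1}Y_2-Y_1,\qquad
\nabla\tau-\omega\Theta=2\gamma_0^{-1}(Y_2+\kappa\Jm\nabla\omega).
\]
Hence $E$ is an error term of order two, and (c) follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:generic}}

\emph{The set $\cG$.} Fix $x_*\in\partial X$. Let $\cG$ consist of those $g$ for which
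\[
\Phi\text{ is flat at no point of }\bX,\qquad\Phi(x_*)\ne0,\qquad DU\ne0\text{ on }\bX .
\]
By compactness, the first condition means that $\sum_{|\alpha|\le N}|\partial^\alpha\Phi|>0$ on $\bX$ for some $N$. Hence $\cG$ is open.

Let $\cV$ be the space of $(n+1)$-tuples of linear combinations of the boundary values of the solutions in Lemma \ref{lem:runge}. Fix any $g$ and consider $g+g'$ with $g'\in\cV$. By Proposition \ref{prop:point}(a), $\Phi(x)$ is a nonzero polynomial in $g'$ for every $x$. The second condition thus holds for almost every $g'$, and so does the first by Lemma \ref{lem:sard}. The map $(x,g')\mapsto DU(x)$ is a submersion onto a space of dimension $n(n+1)>n$. Its zero set has dimension less than $\dim\cV$, so the third condition also holds for almost every $g'$. This proves density and the last assertion of the theorem.

\smallskip
\emph{A linear estimate.} Fix $g\in\cG$ and put $K=N+k+1$. Suppose either that $\Omega=X$ and $V=0$ on $\partial X$, or that $\Omega$ is a ball and $W=0$ at its center. We claim that for each $M>K$,
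\begin{equation}\label{eq:key}
\|W\|_0\le C\big(t^{-K}\|(r,h)\|_0+t^{M-K}\|W\|_M\big),\qquad0<t\le c\rho .
\end{equation}
Indeed, $\|E\|_{M-1}+\|(r,h)\|_{M-1}\le C\|W\|_M$. By Proposition \ref{prop:point}(c) and the two inequalities of Lemma \ref{lem:div}, $\|E\|_0$ is bounded by the right side of \eqref{eq:key}. Integrating $\nabla\omega$ and then $\nabla\tau$ along paths of bounded length gives
\[
\|W\|_0\le C\big(\|E\|_0+|\tau(x_1)|+|\omega(x_1)|\big)\quad\text{for any }x_1\in\overline\Omega .
\]
For a ball, take $x_1$ to be the center. For $\Omega=X$, take $x_1=x_*$ and let $a$ be a unit tangent vector to $\partial X$ there. Since $a\cdot\nabla v_i=0$,
\[
\big(\tfrac\tau2a-\omega R^Ta\big)\cdot\nabla u_i=a\cdot w_i\quad\text{at }x_*.
\]
The $\nabla u_i$ span $\Rm^n$ at $x_*$. When $n=2$, the vectors $a$ and $R^Ta$ are independent, because $R^2=-I$. So $|\tau(x_*)|+|\omega(x_*)|\le C\|E\|_0$, and \eqref{eq:key} follows.

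\smallskip
\emph{Choice of $M_0$.} Given $\theta$, choose $\delta>0$ and then $M$ such that
\[
(K+1)\delta\le\tfrac12,\quad(1+K\delta)^{-1}\ge\theta,\quad\delta(M-K-1)\ge\tfrac32,\quad1-K/M\ge\theta .
\]
Put $M_0=M+2$.

\smallskip
\emph{Proof of (iii).} Here $r=0$ and $h=dH(\eta)$. Schauder estimates give $\|W\|_M+\|h\|_0\le C\|\eta\|_{M_0}$. In \eqref{eq:key}, take $t$ to be a small fixed multiple of $(\|h\|_0/\|\eta\|_{M_0})^{1/M}$, or let $t\to0$ if $h=0$. This gives (iii) with the exponent $1-K/M$, and hence with $\theta$.

\smallskip
\emph{A nonlinear estimate.} Let $\gamma\in C^{M+1}(\bX)$ be a conductivity, and let $W$ be as in \eqref{eq:nonlin}. Schauder estimates bound $\|W\|_M$ in terms of the norm and the ellipticity constant of $\gamma$. We allow constants to depend on these. Put $\eps=\|W\|_0$. By \eqref{eq:nonlin} and Lemma \ref{lem:div},
\[
\|(r,h)\|_0\le\|H(\gamma)-H(\gamma_0)\|_0+C\eps\big(t^{-1}\eps+t^{M-1}\big).
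\]
Insert this in \eqref{eq:key} and take $t=\eps^\delta$. We obtain
\begin{equation}\label{eq:boot}
\eps\le C\big(\eps^{-K\delta}\|H(\gamma)-H(\gamma_0)\|_0+\eps^{3/2}\big),\qquad\text{provided }0<\eps^\delta\le c\rho .
\end{equation}

\smallskip
\emph{Proof of (i).} We prove it for all $\gamma\in C^{M+1}(\bX)$. Suppose that $H(\gamma)=H(\gamma_0)$, and let $O$ be as in Lemma \ref{lem:leg}. That lemma, applied at $x_*$, shows that $O$ is nonempty.

Let $x_0\in X\cap\overline O$. All derivatives of $W$ up to order $M$ vanish at $x_0$. On the ball of radius $\rho$ centered at $x_0$, we therefore have $\eps\le C\rho^M$. For small $\rho$ this gives $\eps^\delta\le C\rho^{3/2}\le c\rho$. If $\eps>0$, then \eqref{eq:boot} yields $1\le C\eps^{1/2}$ with $C$ independent of $\rho$, which is false for small $\rho$. Hence $W=0$ near $x_0$. Since $V(x_0)=0$, we conclude that $x_0\in O$. As $X$ is connected, $O=X$.

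\smallskip
\emph{Proof of (ii).} Take $\Omega=X$. The admissible $\gamma$ lie in a compact set of conductivities in $C^{M+1}(\bX)$, on which $W$ and $H(\gamma)$ are continuous in the uniform norm. By the uniqueness just proved, $\eps$ is as small as we wish once $\|H(\gamma)-H(\gamma_0)\|_0$ is small enough. Then \eqref{eq:boot} gives
\[
\eps^{1+K\delta}\le C\|H(\gamma)-H(\gamma_0)\|_0,
\]
which implies (ii). When $\|H(\gamma)-H(\gamma_0)\|_0$ is bounded below, (ii) is trivial. \qed

\subsection{Proof of Corollary \ref{cor:2n}}

Hypothesis \ref{hyp} is an open condition, since $\bX$ is compact. For density, add to $g$ a $2n$-tuple $g'$ of linear combinations of the boundary values given by Lemma \ref{lem:runge} with $k=1$. Suppose that a map of $(x,g')$ is a submersion in $g'$. Then for almost every $g'$ it avoids a given algebraic set of codimension greater than $n$, because the preimage of that set has dimension less than the number of parameters.

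The $2n\times n$ matrices of rank less than $n$ have codimension $n+1$. So, as in \cite{AC}, $DU$ has rank $n$ on $\bX$ for almost every $g'$.

Consider the open set of $(x,g')$ where $n$ given solutions, say the first $n$, have $J\ne0$. For $1\le j\le n$, write $\nabla u_{n+j}=\sum_i\mu^j_i\nabla u_i$ and set
\[
A_j=\gamma_0^{1/2}\Big(D^2u_{n+j}-\sum_i\mu_i^jD^2u_i\Big)\gamma_0^{1/2}.
\]
These matrices are symmetric and trace-free, and $(A_1,\dots,A_n)$ is a submersion in $g'$ onto such $n$-tuples. The family $(u_1,\dots,u_n,\sum_jc_ju_{n+j})$ is nondegenerate exactly when $\sum_jc_jA_j$ is invertible. It thus suffices to show that the $n$-tuples all of whose combinations are singular have codimension at least $n+1$.

Each $A_j$ must be singular, which is one condition for each $j$. If $A_1$ has corank at least two, this imposes at least one more condition. If the kernel of $A_1$ is spanned by a vector $a$, then differentiating $\det(A_1+sA_2)=0$ at $s=0$ gives $a\cdot A_2a=0$. The determinant does not vanish identically on this hyperplane of trace-free symmetric matrices. For $a=e_1$, this is shown by $\left(\begin{smallmatrix}0&1\\1&2-n\end{smallmatrix}\right)\oplus I_{n-2}$. So $A_2$ is subject to two conditions, and the codimension is again at least $n+1$. \qed

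\section{Fewer than $n+1$ solutions}\label{sec:sharp}

We prove Theorem \ref{thm:sharp}. If \eqref{eq:false} holds for real $\eta$, it also holds for complex $\eta$, with another constant.

\subsection{Gradients that do not span}

Suppose that $DU$ has rank less than $n$ everywhere, as it does when $m<n$. On some ball the rank is constant. There is then a nonzero vector field $w\in C_c^\infty(X)$ orthogonal to all the $\nabla u_i$. For any smooth $\chi$, the tensor $\eta=\chi\,ww^T$ satisfies $\eta\nabla u_i=0$. Hence $dH(\eta)=0$, and $H(\gamma_0+\eta)=H(\gamma_0)$ for small real $\chi$. This proves (i). Taking $\chi=e^{i\lambda x_1}$ with $\lambda\to\infty$ disproves \eqref{eq:false} in this case.

\subsection{The case of $n$ independent gradients}

It remains to treat the case where $m=n$ and $J\neq0$ at some point of $X$. We use the coordinates $y$ near its image $y_0$. After a constant linear change of the solutions, $\sigma(y_0)$ is a multiple of the identity.

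\begin{lemma}\label{lem:char}
There are $a,\xi\in\Rm^n\setminus\{0\}$ and $b\in\Rm$ such that $a\cdot\xi=0$ and $b\,\sigma\xi+(\partial_a\sigma)\xi=0$ at $y_0$.
\end{lemma}

\begin{proof}
The map $a\mapsto(\partial_a\sigma(y_0))a$ is even. Suppose that its value at $a$ is never a multiple of $a$, for $|a|=1$. After normalization, it is then an even self-map of the unit sphere which is homotopic to the identity. This is impossible, since even maps have even degree \cite[\S2.2, Exercise 14]{Hatcher}. So some $a\neq0$ is an eigenvector of the symmetric matrix $\partial_a\sigma(y_0)$. Let $\xi$ be an eigenvector orthogonal to $a$.
\end{proof}

Let $\chi\ne0$ be a smooth function supported within distance $\delta$ of $y_0$, and set
\[
v=\lambda^{-1}e^{i\lambda\xi\cdot y}\Big(\chi a+\frac{b\chi-a\cdot\nabla\chi}{i\lambda|\xi|^2}\,\xi\Big).
\]
Define $\eta$ by $\beta=-B\sigma-\sigma B^T$. The identities of Lemma \ref{lem:red} that involve only the first $n$ solutions give $h=0$ and $r'=-L_1$. We compute
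\begin{align*}
\nabla\cdot v&=\lambda^{-1}e^{i\lambda\xi\cdot y}\big(b\chi+O(\lambda^{-1})\big),\\
L_1&=ie^{i\lambda\xi\cdot y}\big(\chi\,(b\,\sigma\xi+(\partial_a\sigma)\xi)+O(\lambda^{-1})\big),\\
\beta&=-ie^{i\lambda\xi\cdot y}\big(\chi\,(a\xi^T\sigma+\sigma\xi a^T)+O(\lambda^{-1})\big).
\end{align*}
Here $O(\lambda^{-1})$ denotes a smooth amplitude bounded by $C_\chi\lambda^{-1}$, and likewise for each of its derivatives. By Lemma \ref{lem:char}, there are $c,C>0$ independent of $\delta$ and $\chi$ such that, for large $\lambda$,
\[
\|r\|_{H^s}\le C\delta\lambda^s\|\chi\|_{L^2},\qquad\|\eta\|_{H^s}\ge c\lambda^s\|\chi\|_{L^2},\qquad\|\eta\|_{H^{s-1}}\le C_\chi\lambda^{s-1}.
\]

Let $v^\sharp$ be the exact solution of the linearized problem for this $\eta$. Then $\nabla\cdot(\gamma_0\nabla(v^\sharp-v))=-r$, with zero boundary values. Since $h=0$, elliptic regularity gives
\[
\|dH(\eta)\|_{H^{s+1}}\le C\|v^\sharp-v\|_{H^{s+2}}\le C\|r\|_{H^s}.
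\]
If \eqref{eq:false} held, dividing by $\lambda^s$ and letting $\lambda\to\infty$ would give $c\le C\delta$. This is false for small $\delta$, and Theorem \ref{thm:sharp} is proved. \qed

\end{document}
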